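\documentclass[epj]{svjour}
\usepackage{times}
\begin{document}
\title{The ${\bf \Sigma N}$ final-state interaction and the
${\bf \Lambda/\Sigma^0}$ production ratio in ${\bf pp}$ collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We show that the energy dependence of the $\Lambda/\Sigma^0$
ratio in $pp$ collisions can be reproduced without assuming that the
$\Sigma^0p$ final-state interaction is absent. The ratio is derived in
closed form with the near-threshold poles of the coupled hyperon-nucleon
system included. We prove that such a pole leaves no singularity in the
$pp{\to}K^+\Sigma^0p$ cross section only if it is not excited, or if the
amplitude vanishes at the complex conjugate of the pole momentum. In the
latter case, which is selected by the observed $\Sigma N$ cusp, the
$\Sigma^0$ cross section itself fixes the strength of the rescattering.
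For spin-triplet production this gives, at leading order and without
fitting, a $\Sigma^+n/\Sigma^0p$ ratio near the measured value of 0.7.
It also gives an upper limit on the cusp, which the data roughly saturate,
and requires a $K^0\Sigma^+p/K^+\Sigma^0p$ ratio of about 3 or more near
threshold. This exceeds the ratio found at higher energies and allows a
direct test.}

\titlerunning{The $\Sigma N$ final-state interaction and the
$\Lambda/\Sigma^0$ ratio}
\maketitle

Close to threshold the reaction $pp{\to}K^+\Lambda p$ is favoured over
$pp{\to}K^+\Sigma^0p$ by a factor of up to 28 at equal excess energy
$\epsilon$~\cite{Sewerin,Kowina}. At $\epsilon\approx200$~MeV this factor
has dropped to $2.5{\pm}0.4$~\cite{TOF10}. Meson-exchange and resonance
models~\cite{Laget,Gasparian,Shyam} and a chiral unitary
approach~\cite{Xie} have been applied to the ratio, each with its own
production mechanism. The most economical description is that of
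Sibirtsev, Haidenbauer, Hammer and Mei{\ss}ner~\cite{SHHM}. They found that
one $\Lambda p$ final-state interaction (FSI) accounts for both the
helicity-angle spectra and the excitation function of the $\Lambda$, and
they obtained the ratio by assuming that there is no $\Sigma^0p$ FSI.
Indeed, the $\Sigma^0$ cross section is now known to follow phase space,
within errors, up to $\epsilon\approx170$~MeV~\cite{TOF10}; see
Ref.~\cite{Wilkin} for a review.

The difficulty is that the $\Sigma N$ interaction is strong. The
$\Lambda p$ spectrum of $pp{\to}K^+\Lambda p$ has a pronounced cusp at the
$\Sigma N$ threshold~\cite{TOF13,Machner,Jowzaee}, and the potentials that
describe the scattering data best all have a pole within a few MeV of that
threshold~\cite{HM}. Three reasons have been suggested why none of this is
seen in $\Sigma^0$ production: a cancellation between
$\Sigma^0p{\to}\Sigma^0p$ and $\Sigma^+n{\to}\Sigma^0p$~\cite{SHHM}, the
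large inelasticity~\cite{TOF13}, and higher partial waves or an
energy-dependent production amplitude~\cite{Kowina}. To our knowledge it
has not been established whether any of them can remove the FSI signal.
Recent studies of the $\Sigma N$ threshold concern scattering and $K^-d$
reactions~\cite{Sone,Yasunaga}.

In the present paper we answer this question without specifying a
production mechanism. We first include the $\Sigma N$ poles in the formula
for the ratio, and then determine the amplitudes for which they drop out.
Neither inelasticity nor a smooth energy dependence can achieve this. A
cancellation can, but only in one way for each spin. The result of
Ref.~\cite{SHHM} then holds in the presence of a strong $\Sigma N$ FSI, and
it acquires definite consequences for the $\Sigma^+$ channels and the cusp.

At threshold there are two transitions, $^3P_0{\to}{}^1S_0$ and
$^3P_1{\to}{}^3S_1$, with the kaon in an $S$ wave. We label them $S=s,t$.
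They add incoherently in unpolarized cross sections. For either spin let
$X$ and $Y$ be the parts of the $K^+\Sigma^0p$ amplitude in which the
$\Sigma N$ pair has isospin 3/2 and 1/2, respectively. The amplitudes for
$K^+\Sigma^0p$, $K^+\Sigma^+n$ and $K^0\Sigma^+p$ are then
\begin{eqnarray}
{\cal M}=X{+}Y,\quad
{\cal M}^+=\frac{X{-}2Y}{\sqrt2},\quad
{\cal M}^K=-\frac{3X}{\sqrt2},
\label{iso}
\end{eqnarray}
and we call the cross sections $\sigma_0$, $\sigma_+$ and $\sigma_K$. We
neglect kaon rescattering, the Coulomb force and the small $^3D_1$
component of $\Sigma N$~\cite{HM}. The $\Sigma N$ thresholds are taken to
be degenerate; their splitting is discussed below.

In modern interactions~\cite{HM,HMN} two of the four $\Sigma N$ $S$ waves
have a nearby pole in the relative momentum $q$. These are the triplet with
$I{=}1/2$ and the singlet with $I{=}3/2$. We denote the poles by
\begin{eqnarray}
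k_t=-\xi+i\gamma_t,\qquad k_s=i\gamma_s,
\end{eqnarray}
with $\xi>0$ and $\gamma_S\ne0$. The other two waves have scattering
lengths of about 1~fm or less. By leading order we mean that these, and the
effective ranges, are neglected and that the primary production amplitudes
are arbitrary complex constants.

For the triplet $I{=}1/2$ wave the channel coupling is included in the usual
way~\cite{Aitchison,Dong}. The amplitudes obey $F=P+i{\cal K}\rho F$, with a
constant source $P$ and a real symmetric matrix ${\cal K}$. The vector
$F_\Lambda$ contains the $^3S_1$ and $^3D_1$ $\Lambda p$ waves. We absorb
the square root of the slowly varying $\Lambda p$ momentum $q_\Lambda$ in it,
so that $\rho={\rm diag}(1,1,q)$. Define
\begin{eqnarray}
h=(1-i{\cal K}_{\Lambda\Lambda})^{-1}{\cal K}_{\Lambda\Sigma},\quad
a=-{\cal K}_{\Sigma\Sigma}-i{\cal K}_{\Sigma\Lambda}h,
\end{eqnarray}
for which ${\rm Im}\,a=-h^\dagger h$. The $\Lambda p$ components give
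$F_\Lambda={\rm const}+iqhF_\Sigma$. Inserting this into the $\Sigma N$
component gives $(1+iaq)F_\Sigma=P'$ with a constant $P'$. Hence
\begin{eqnarray}
F_\Sigma=\frac{P'}{1+iaq},\quad
F_\Lambda=B-\frac ha F_\Sigma,\quad
\frac{h^\dagger h}{|a|^2}=\xi,
\label{unit}
\end{eqnarray}
where $B$ is constant and $k_t=i/a$. The singlet $I{=}3/2$ wave is the case
$h=0$. Thus, for each spin,
\begin{eqnarray}
{\cal M}_S(q)=A_S+\frac{C_S}{q-k_S}.
\label{amp}
\end{eqnarray}
The pole term is $Y$ for the triplet and $X$ for the singlet. Production
through $\Lambda p{\to}\Sigma N$ is contained in $C_t$.

Near threshold the total cross section is
$\sigma_0=\Phi_\Sigma\langle g\rangle$. Here
$\Phi_\Sigma\propto\epsilon^2$ is the phase-space volume divided by the
flux, $g=\sum_S|{\cal M}_S|^2$, and
\begin{eqnarray}
\langle g\rangle=\frac{16}{\pi}\int_0^1\!dx\,x^2\sqrt{1{-}x^2}\,g(Qx),
\quad Q=\sqrt{2\mu\epsilon},
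\label{av}
\end{eqnarray}
with $\mu$ the hyperon-nucleon reduced mass. Put $w=-k/Q$. We use
$x^2/(x{+}w)=x-w+w^2/(x{+}w)$ and
\begin{eqnarray}
\int_0^1\!dx\,\frac{\sqrt{1{-}x^2}}{x+w}&=&\frac{\pi w}{2}-1+T(w),
\nonumber\\
T(w)&=&\sqrt{1{-}w^2}\,\ln\frac{1{+}\sqrt{1{-}w^2}}{w},
\end{eqnarray}
with principal branches for ${\rm Re}\,w\ge0$. The averages of $1/(q{-}k)$
and $1/|q{-}k|^2$ are then
\begin{eqnarray}
L(k)&=&\frac{16}{\pi Q}\left[\frac13-\frac{\pi w}{4}-w^2
+\frac{\pi w^3}{2}+w^2T(w)\right],\nonumber\\
J(k)&=&{\rm Im}\,L(k)/{\rm Im}\,k .
\label{LJ}
\end{eqnarray}
For $k=i\alpha$ this reduces to the F\"aldt-Wilkin form~\cite{FW},
$J=4/(|\alpha|{+}\sqrt{\alpha^2{+}Q^2})^2$. Describing $\Lambda$ production
as in Ref.~\cite{SHHM}, by a constant ${\cal M}_\Lambda$ times
$(q{+}i\beta)/(q{-}i\alpha)$, we obtain
\begin{eqnarray}
\frac{\sigma_\Lambda}{\sigma_0}&=&\frac{\Phi_\Lambda}{\Phi_\Sigma}\,
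\frac{|{\cal M}_\Lambda|^2\left[1+(\beta^2{-}\alpha^2)J(i\alpha)\right]}
{\langle g\rangle},\label{ratio}\\
\langle g\rangle&=&\sum_S\Big\{|A_S|^2+2\,{\rm Re}[A_S^*C_SL(k_S)]
+|C_S|^2J(k_S)\Big\}.\nonumber
\end{eqnarray}
The formula of Ref.~\cite{SHHM} is the case $C_s=C_t=0$.

For numerical values we use $\mu=525$~MeV and $k_t=(-52+25i)$~MeV/c. As
explained below, this corresponds to the pole at $(2131.62-2.47i)$~MeV of
the chiral interaction NLO13(550)~\cite{HM}. Then $J(k_t)$ falls by a factor
of 12 between threshold and $\epsilon=60$~MeV, whereas the $\Lambda p$
factor of Ref.~\cite{SHHM} falls by 3.5. So inelasticity by itself does not
hide the FSI. The pole term alone would distort the $\Sigma^0$ cross section
more strongly than the $\Lambda p$ FSI distorts that of the $\Lambda$.

Our main result is the following. {\it The $\Sigma^0$ cross section can
equal phase space times a function free of $\Sigma N$ singularities only
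if, for each spin separately,}
\begin{eqnarray}
C_S=0\qquad{\rm or}\qquad{\cal M}_S(k_S^*)=0 .
\label{crit}
\end{eqnarray}
This is not restricted to leading order. In general ${\cal M}_S(q)$ is the
amplitude at vanishing kaon momentum and $C_S$ is its residue at $k_S$.

To prove it, let $g(q,Q)$ be the squared amplitude, summed over spins and
all partial waves, with any dependence on the total energy. We assume only
that it continues analytically in $q$ and $Q$ to a region $D$, apart from
simple poles at the four points $q=k_j\in\{k_S,k_S^*\}$. The region is
star-shaped about the origin, is symmetric about the real axis, and contains
these points. ``Free of singularities'' means analytic for $Q\in D$, which
covers constants, polynomials and the exponential in $\epsilon$ used in
Ref.~\cite{SHHM}. If $r_j(Q)$ are the residues of $g$, then
\begin{eqnarray}
\langle g\rangle=\sum_j r_j(Q)\,L(k_j)+\mbox{a function analytic in $D$}.
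\end{eqnarray}
By Eq.~(\ref{av}), $L(k_j)$ is analytic in $Q$ except on the ray
$Q=k_j/x$, $0<x\le1$. Across this ray it jumps by
$\pm32i\,x^2\sqrt{1{-}x^2}/Q$. The four rays are distinct, and $D$ remains
connected when they are removed. If $\langle g\rangle$ agrees on an interval
of physical energies with a function analytic in $D$, all jumps must
therefore vanish, and $r_j(Q)\equiv0$.

Now set $Q=q=k_S$. The squared kaon momentum is proportional to $Q^2-q^2$,
so that only kaon $S$ waves remain. Among those only ${\cal M}_S$ has a pole
at $k_S$. The continuation of $|{\cal M}_S|^2$ is
${\cal M}_S(q)[{\cal M}_S(q^*)]^*$, with residue
$C_S[{\cal M}_S(k_S^*)]^*$. Its vanishing is Eq.~(\ref{crit}). Thus higher
partial waves or a smooth energy dependence may mask the FSI within finite
errors, but they cannot cancel it. Nor can the two spin states compensate
each other.

At leading order the condition is also sufficient. Inserting
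Eq.~(\ref{amp}), the second alternative becomes
\begin{eqnarray}
C_S=2i\gamma_SA_S,\qquad{\cal M}_S=A_S\,\frac{q-k_S^*}{q-k_S}.
\label{mirror}
\end{eqnarray}
We call this the mirror solution. That a zero can be conjugated without
changing a modulus is familiar from the ambiguities of phase-shift
analyses~\cite{Gersten} and of resonance fits~\cite{Bukin}. Here it turns the
entire $\Sigma^0p$ FSI into a phase. One has
$\langle g\rangle=\sum_S|A_S|^2$ at every energy, and Eq.~(\ref{ratio})
gives exactly the curve of Ref.~\cite{SHHM}. Moreover, the $\Sigma^0$ Dalitz
plot is uniform. Isotropic helicity-angle spectra, proposed in
Ref.~\cite{SHHM} as the final test, therefore cannot show that the FSI is
absent.

The $\Lambda p$ spectrum does distinguish the alternatives. By
Eq.~(\ref{unit}) there is no cusp at leading order if $C_t=0$. A cusp is
observed, with the kaon mainly in an $S$ wave~\cite{TOF13}. For constant
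production amplitudes the phase-space law then leaves Eq.~(\ref{mirror}) as
the only possibility for the triplet.

Let us now turn to the $\Sigma^+$ channels. Eqs.~(\ref{iso}) and
(\ref{mirror}) give
\begin{eqnarray}
{\cal M}_t^+&=&\frac{A_t}{\sqrt2}\,
\frac{q+\xi-5i\gamma_t}{q+\xi-i\gamma_t},\nonumber\\
\left(\frac{\sigma_+}{\sigma_0}\right)_t&=&\frac12+12\gamma_t^2J(k_t).
\label{plus}
\end{eqnarray}
For the singlet the ratio is 2 if $C_s=0$, and $2+6\gamma_s^2J(k_s)$ for the
mirror solution. The singlet share $f_s$ of $\sigma_0$ is therefore limited
by
\begin{eqnarray}
f_s\le\frac13\left(2\,\frac{\sigma_+}{\sigma_0}-1\right).
\end{eqnarray}
The ANKE Collaboration found
$\sigma_+/\sigma_0=0.7{\pm}0.1$~\cite{ANKE,VW}. (A larger value deduced from
inclusive spectra~\cite{HIRES} is disputed in Ref.~\cite{VW}.) This gives
$f_s\le0.13{\pm}0.07$, so that the $\Sigma^0$ should be produced mainly from
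the $^3P_1$ state.

\begin{table}[t]
\caption{Leading-order results for $pp{\to}K^+\Sigma^+n$ from
Eq.~(\ref{plus}), with $f_s=0$ and
$\sigma_0/\epsilon^2=0.1545$~nb/MeV$^2$~\cite{TOF10}. The data are the
inclusive upper limit and the $K^+p$ correlation results of
Ref.~\cite{ANKE}, with statistical errors only.}
\label{tab}
\begin{center}
\begin{tabular}{cccc}
\hline
$\epsilon$ (MeV) & $\sigma_+/\sigma_0$ & $\sigma_+$ ($\mu$b) &
data ($\mu$b)\\
\hline
13 & 0.97 & 0.025 & $<0.045$\\
47 & 0.72 & 0.24 & $0.25\pm0.05$\\
60 & 0.68 & 0.38 & $0.41\pm0.09$\\
82 & 0.65 & 0.67 & $1.09\pm0.16$\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab} shows the results for pure triplet production. No $\Sigma^+$
production data enter them. They agree with the measured overall ratio and
with the individual points, except for the one at the highest energy. For
comparison, the coupled-channel model of Ref.~\cite{Gasparian}, in the
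version that reproduces the large $\Lambda/\Sigma^0$ ratio, gives
$\sigma_+/\sigma_0\approx3$ at 13~MeV~\cite{Gasparian2}.

The mirror solution also fixes the strength of the cusp. By
Eq.~(\ref{iso}) the total $I{=}1/2$ yield is $|F_\Sigma|^2=3|Y|^2$. In the
normalization where the $\Sigma^0p$ mass spectrum is $qg$, Eq.~(\ref{unit})
gives the $\Lambda p$ spectrum
\begin{eqnarray}
W=b+2\,{\rm Re}\,\frac{c}{q-k_t}+\frac{3\xi|C_t|^2}{|q-k_t|^2},
\label{cusp}
\end{eqnarray}
where $q=i|q|$ below the $\Sigma N$ threshold. The background $b$ includes
all other $\Lambda p$ waves, and $|c|^2\le3\xi b|C_t|^2$ by the Schwarz
inequality. The product $|q{-}k_t|^2W$ is a combination of $|q|^2$,
${\rm Re}\,q$, ${\rm Im}\,q$ and 1, which are linearly independent on the
two half-axes taken together. Its value at $q=k_t$ is $3\xi|C_t|^2$. Given
the pole, a precise line shape thus determines $|C_t|$ whatever the
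coherence of the background, and so tests Eq.~(\ref{mirror}).

Write $b=r\,q_\Lambda\sum_S|A_S|^2$, where $r$ is the $\Lambda/\Sigma^0$
ratio of squared amplitudes underneath the cusp and $q_\Lambda=281$~MeV/c.
With $u=|k_t|/(q{-}k_t)$, Eqs.~(\ref{mirror}) and (\ref{cusp}) become
\begin{eqnarray}
W/b&=&1+2\chi y\,{\rm Re}\,(e^{i\phi}u)+y^2|u|^2,\nonumber\\
r\,y^2&=&\frac{12\,\xi\gamma_t^2}{|k_t|^2q_\Lambda}\,(1-f_s).
\label{link}
\end{eqnarray}
Only the phase $\phi$ and the degree of coherence, $0\le\chi\le1$, are free.
The $\Lambda/\Sigma^0$ ratio and the cusp strength $y^2$ are tied to each
other by the pole position. If several incoherent triplet amplitudes
contribute, the vanishing of the residue reads
$\sum|C|^2=-2i\gamma_t\sum A^*C$. Then
$\sum|C|^2\le4\gamma_t^2\sum|A|^2$, and Eq.~(\ref{link}) is an upper limit
on $y$.

The comparison with data can only be an estimate, because the cusp was
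measured about 170~MeV above the $K\Sigma N$ threshold. Treating both
spectra as phase space, the cross sections at 3.06~GeV/c~\cite{TOF10} give
$r\approx2.9$, and hence $y\approx0.38$ for $f_s=0$. Let $E=q^2/2\mu$. We
define the cusp area by subtracting the straight line between $E=-20$ and
$40$~MeV. Elementary integration, using for example
\begin{eqnarray}
\int\frac{dE}{q-k}=\frac{q+k\ln(q-k)}{\mu},
\end{eqnarray}
gives an area of modulus 11.2~MeV for $u$ and an area of 7.6~MeV for
$|u|^2$. The phase-space background is 0.10~$\mu$b/MeV, so that
\begin{eqnarray}
\sigma_{\rm cusp}\le(0.85\,\chi+0.11)~\mu{\rm b}.
\label{area}
\end{eqnarray}
With a different background curve, COSY-TOF finds about
1~$\mu$b~\cite{TOF13}.

The Flatt\'e-like term $y^2|u|^2$ thus supplies only a tenth of the observed
area. The interference, to which the asymmetry of the cusp was attributed in
Ref.~\cite{Wilkin}, has to dominate. For $\phi=-\pi/4$, say,
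${\rm Re}(e^{i\phi}u)$ equals $-0.12$, 0.04, 0.94, 0.38, 0.30 and 0.23 at
$E=-10$, $-5$, 0, 5, 10 and 20~MeV. Such a steep rise and slow decline is
what Ref.~\cite{TOF13} reported and could not describe with a Flatt\'e
distribution. On the other hand, the measured area needs $\chi$ close to
one. This is demanding, since realistic potentials convert $\Sigma N$ mainly
into the $^3D_1$ wave~\cite{HM}. The limit is roughly proportional to
$|\gamma_t|$. Poles very near the real axis, as found for two of the NLO19
interactions~\cite{HM}, therefore cannot yield both the cusp and an exact
phase-space law.

Since that law is known only within errors, it is important to see how the
limit is relaxed. Write ${\cal M}_t=A_t(q{-}z)/(q{-}k_t)$, so that
$C_t=A_t(k_t{-}z)$, and set $|q{-}z|^2-|q{-}k_t|^2=v_0+v_1q$ for real $q$.
With $Z^2=\gamma_t^2+v_0-\xi v_1$ one has
\begin{eqnarray}
({\rm Im}\,z)^2&=&Z^2-v_1^2/4,\nonumber\\
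|k_t-z|^2&=&\gamma_t^2+Z^2-2\gamma_t\,{\rm Im}\,z\le(|\gamma_t|+Z)^2.
\end{eqnarray}
Suppose that $|{\cal M}_t/A_t|^2$ differs from one by at most $\delta$ at
$q=0$ and at $q=|k_t|$. Then $|v_0|\le\delta|k_t|^2$, while $v_0+v_1|k_t|$
is at most $2\delta|k_t|(|k_t|{+}\xi)$ in modulus. Expressing $v_0-\xi v_1$
through these two quantities yields
\begin{eqnarray}
\left|\frac{C_t}{A_t}\right|\le|\gamma_t|+
\sqrt{\gamma_t^2+\delta\,(|k_t|{+}\xi)(|k_t|{+}2\xi)}\,.
\end{eqnarray}
A 10\% distortion of the triplet spectrum, which present data would not
resolve, raises the limit from 50 to 74~MeV/c. Complete coherence would then
no longer be needed.

Next we restore the 1.9~MeV splitting of the thresholds. Let $q_+$ and $q_0$
be the $\Sigma^+n$ and $\Sigma^0p$ momenta, $\hat q={\rm diag}(q_+,q_0)$ and
$\bar q=(2q_+{+}q_0)/3$. The triplet interaction acts only on the $I{=}1/2$
vector $e=(\sqrt{2/3},-\sqrt{1/3})^T$. A constant source $P$ in these two
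channels therefore gives the amplitudes
$P-e\,(e^T\hat qP)/(\bar q-k_t)$. In the numerator of the $\Sigma^0p$
component $q_0$ cancels, so that
\begin{eqnarray}
{\cal M}_t=A_t\,\frac{q_+-z}{\bar q-k_t}.
\end{eqnarray}
Our $k_t$ is the value of $\bar q$ at the pole energy quoted above. The two
solutions $z=k_t$ and $z=k_t^*$ still have identical $\Sigma^0p$ spectra.
These exceed phase space by 36\% at the $\Sigma^0p$ threshold, by 11\% at
2~MeV above it and by 6\% at 5~MeV. In the conversion amplitude $C_t/A_t$ is
shifted by $(q_+{-}q_0)/3$. This is at most 15~MeV/c in modulus, against
$2\gamma_t=50$~MeV/c, and it dies off away from the thresholds.

Range corrections matter more. They can be estimated by giving the $I{=}1/2$
triplet amplitude the Jost form $(1{-}i\ell q)/(q{-}k_t)$. Eq.~(\ref{amp})
keeps its form, so that Eqs.~(\ref{ratio}) and (\ref{mirror}) are unchanged.
But a fraction $\lambda=2\gamma_t\ell/(1{-}i\ell k_t)$ of $A_t$ now belongs
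to $Y$, and
\begin{eqnarray}
{\cal M}_t^+=\frac{A_t}{\sqrt2}
\left[1-3\lambda-\frac{4i\gamma_t}{q-k_t}\right].
\end{eqnarray}
For $\ell=0.5$~fm the triplet ratio $\sigma_+/\sigma_0$ becomes 0.59 at
13~MeV and 0.35 at 60~MeV, and the data then call for $f_s\approx0.2$. The
close agreement in Table~\ref{tab} is thus partly fortuitous, while the
dominance of the triplet persists.

Finally, there is a combination of cross sections in which no cancellation
can occur. At leading order Eq.~(\ref{iso}) gives, for arbitrary $A_S$ and
$C_S$,
\begin{eqnarray}
\sigma_0+\sigma_++\frac{\sigma_K}{3}=
3\Phi_\Sigma\sum_S\left[|A_S|^2+|C_S|^2J(k_S)\right].
\label{sum}
\end{eqnarray}
If the energy dependence of the $\Lambda/\Sigma^0$ ratio is due to the
$\Lambda p$ FSI alone, then $\sigma_0=\Phi_\Sigma\sum_S|A_S|^2$, and hence
\begin{eqnarray}
\sigma_K\ge6\sigma_0-3\sigma_+=(3.9\pm0.3)\,\sigma_0 .
\label{K0}
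\end{eqnarray}
The isospin triangle inequality used so far~\cite{ANKE} requires only
$\sigma_K\ge0.33\,\sigma_0$. With the above range correction the triplet
contributes $\frac92|1{-}\lambda|^2(1{-}f_s)\,\sigma_0\approx2.8\,\sigma_0$.
The COSY-TOF data on $pp{\to}K^0\Sigma^+p$ start at
$\epsilon=126$~MeV~\cite{TOF12}, where $\sigma_K$ is close to
$\sigma_0$~\cite{ANKE}. An $S$-wave expansion is not reliable there, but
this is a clear tension: the ratio has to rise substantially towards
threshold. Should it stay near one, Eq.~(\ref{sum}) implies that the
$\Sigma N$ FSI enhances $\sigma_0$ by a factor of about 1.5 or more. It would
then have to be kept in Eq.~(\ref{ratio}).

In conclusion, we have derived the $\Lambda/\Sigma^0$ ratio in closed form
with the $\Sigma N$ poles included, and we have found the condition under
which these poles are invisible in $\Sigma^0$ production. The explanation of
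the ratio by the $\Lambda p$ FSI does not require the $\Sigma^0p$ FSI to be
absent. It requires a zero of the amplitude at the mirror image of each pole
that is excited. This condition follows from analyticity, whereas the
numerical consequences are leading-order estimates, and we have not
identified a mechanism that places the zero there. The resulting amplitude
is compatible with the measured $\Sigma^+n/\Sigma^0p$ ratio and with the
skewed shape of the cusp, and it just reaches the observed cusp area.
Present data do not establish that it is realized. A measurement of
$pp{\to}K^0\Sigma^+p$ below $\epsilon\approx60$~MeV, or a determination of
$|C_t|$ from the $\Lambda p$ line shape, would test it directly.

\end{document}
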